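\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\renewcommand{\O}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Algebraic approximation of Wilczynski-flat ODEs]{Algebraic approximation of
ordinary differential equations with vanishing Wilczynski invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every analytic ODE, or system of ODEs, with vanishing generalized
Wilczynski invariants is locally a limit of algebraic equations with the same
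property. The approximating equations describe complete families of rational
curves on projective rational varieties. The same method shows that every
hyperk\"ahler metric, every quaternion-K\"ahler metric and every half conformally
flat structure is locally a limit of algebraic ones.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns ordinary differential equations all of whose linearizations
are trivial. They were singled out by Doubrov~\cite{dou}, who proved that the
Wilczynski invariants of the linearization are contact invariants of a non-linear
equation, and that their vanishing gives a $GL(2)$-structure on its solution
space. We call such equations \emph{Wilczynski-flat}. In low orders they encode
conformal structures in dimension three, exotic holonomy in dimension
four~\cite{bry} and half conformally flat structures~\cite{gro}.

Wilczynski-flatness is a system of non-linear partial differential equations on
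the right-hand side, in general overdetermined. Already for a single ODE its
general solution depends on functions of three variables~\cite{fk}, but few
solutions are known in closed form. The main source of examples goes back to
Hitchin~\cite{hit} and is used in~\cite{dou}: one takes the deformations of a
rational curve on an algebraic variety. Such examples come in finite-dimensional
families, while some neighborhoods of rational curves carry no non-constant
meromorphic functions at all~\cite{fl}. It is natural to ask how much of the
theory is visible to algebraic geometry.

Our answer is that \emph{every analytic Wilczynski-flat equation is locally a
limit of algebraic ones, defined by rational curves on projective rational
varieties}. In the opposite direction, an algebraic Wilczynski-flat equation
without symmetries always comes from a family of rational curves on a projective
variety.

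The idea is to glue the twistor space of the equation from two charts and to
approximate the gluing map by birational transformations. The curves in the new
space continue to rational curves, and the transcendental problem of finding them
becomes algebraic. This applies to other twistor constructions as well. In
particular, \emph{every hyperk\"ahler or quaternion-K\"ahler metric is locally a
limit of metrics of the same kind with algebraic coefficients}.

Particular algebraic hyperk\"ahler metrics were obtained from rational curves by
Hitchin~\cite{hit2} and Gindikin~\cite{gin}. The closest density theorem known to
us concerns Yang--Mills fields~\cite{imn}, where the gluing problem is linear. Our
approximation of the gluing map adapts the method of Anders\'en and
Lempert~\cite{al,fr}; density of Cremona transformations among diffeomorphisms of
real surfaces was proved in~\cite{km}.

The main theorem is stated in Section~\ref{sec:main} and proved in
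Sections~\ref{sec:bir}--\ref{sec:alg}. Metrics are treated in
Section~\ref{sec:met}. All our results are local, and we make no claim about
smooth equations that are not analytic.

\section{Equations obtained by gluing}\label{sec:main}
Unless stated otherwise, all objects are holomorphic. Consider an equation $\E$:
\begin{equation}\label{eq:ode}
y^{(n+1)}=f(x,y,y',\dots,y^{(n)}),\qquad y\in\C^m,
\end{equation}
where either $m=1$, $n\ge2$, or $m\ge2$, $n\ge1$. Let $J^k$ be the space of
$k$-jets of functions $y(x)$, so that $f$ is defined on an open subset of $J^n$.
By the theorems of Wilczynski~\cite{wil} and Se-ashi~\cite{se}, the equation is
Wilczynski-flat if and only if its linearization along each solution is brought
to the form $h^{(n+1)}=0$ by a transformation
\begin{equation}\label{eq:lin}
(x,h)\mapsto(\lambda(x),\mu(x)h),\qquad \mu(x)\in GL(m,\C).
\end{equation}
This property is preserved by contact transformations for $m=1$ and by point
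transformations for $m\ge2$~\cite{dou}.

Let us recall the twistor construction. Suppose that a rational curve is immersed
in a manifold $Z$ of dimension $m+1$ with normal bundle $\O(n)^m$. Its
deformations are the solutions of an equation~\eqref{eq:ode}. The solutions of the
linearization are the global sections of $\O(n)^m$, that is, polynomials of degree
at most $n$, so the equation is Wilczynski-flat. For $m=1$ one can take, more
generally, a threefold $Z$ with a contact structure $D$ and a Legendrian rational
curve on which $TZ/D$ has degree $n$, together with all its Legendrian
deformations~\cite{bry,mer}. In both cases we speak of a \emph{complete family} of
rational curves.

The following example shows what happens when $Z$ is glued by a birational map.

\begin{ex}
Glue two copies of $\C^3$ near the circle $|x|=1$ by the map
\[
(x,w,z)\mapsto\left(\frac1x,\ \frac vx,\ \frac zx-\frac{v^3}{x^2}\right),
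\qquad v=w-\frac{z^2}{x}.
\]
We look for functions $w(x),z(x)$, holomorphic for $|x|\le1$, whose image under
this map is holomorphic for $|x|\ge1$, including infinity. They are necessarily
rational, and comparing the poles we get
\[
z=a+bx+c^3x^2,\qquad w=d+cx+\frac{z^2-a^2}{x}.
\]
These curves are the solutions of the system
\[
w''=4c^3z'-2c^6x,\qquad z''=2c^3,
\]
where $c$ is the algebraic function defined by
$w'=c+(z')^2+2c^3(z-xz')+c^6x^2$. The linearization has the basis of solutions
$e_1,xe_1,e_2,xe_2$, where $e_1=(2b+2c^3x,\,1)$ and $e_2=(1+6c^2z,\,3c^2x)$.
Thus the system is Wilczynski-flat.
\end{ex}

Our main result is that equations of this kind are dense.

\begin{thm}\label{thm:main}
Let~\eqref{eq:ode} be a Wilczynski-flat equation defined near a point $e\in J^n$.
Then there are a neighborhood $U$ of $e$ and holomorphic functions $f_\nu$ on $U$,
converging uniformly to $f$, such that each equation
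$\E_\nu\colon y^{(n+1)}=f_\nu$ has the following properties.
\begin{enumerate}
\item It is Wilczynski-flat.
\item The function $f_\nu$ is algebraic, and every solution is an arc of a
rational curve in $\C^{m+1}$.
\item There is a smooth projective variety $Y_\nu$ on which almost all solutions
are members of a complete family of immersed rational curves. For $m\ge2$ it is
birational to $J^0$. For $m=1$ it is birational to $J^1$ and the curves are
Legendrian.
\end{enumerate}
If $m=1$ and $\E$ is defined by a rational curve on a complex surface, then
$Y_\nu$ can be chosen to be a rational surface instead. If $f$ and $e$ are real,
then the functions $f_\nu$ can be chosen real.
\end{thm}

Without the first condition, algebraic approximation would be trivial: one could
truncate the Taylor series of the general solution. The difficulty is to keep the
differential equations on $f$ satisfied exactly.

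\begin{rem}
On surfaces one has to allow immersed curves. An embedded rational curve with
self-intersection $n>0$ on a projective surface moves in a linear system which
maps the surface onto a surface of minimal degree in $\CP^{n+1}$. So embedded
curves give only finitely many equations of each order.
\end{rem}

\section{Birational approximation of flows}\label{sec:bir}
Let $(x,w_1,\dots,w_r)$, $r\ge1$, be the coordinates on $\C^{1+r}$. We denote by
$\Gamma$ one of the following pseudogroups.
\begin{enumerate}
\item[(P)] All local biholomorphisms.
\item[(C)] For $r=2k$, those preserving the kernel of
$\theta=dy-\sum p_i\,dq_i$. Here $(q,y,p)$ is a relabelling of the coordinates in
which $x$ is either $q_1$ or $y$.
\item[(S)] For $r=2k$, those preserving the function $x$ and the form
$\sum dw_i\wedge dw_{k+i}$ on its level sets.
\end{enumerate}
A \emph{$\Gamma$-field} is a holomorphic vector field whose flow lies in $\Gamma$.
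Let $\Omega=A\times B$, where $A$ is a disc or an annulus in the $x$-plane and
$B$ is a polydisc, both centered at the origin.

\begin{lem}\label{lem:bir}
Let $X_t$, $0\le t\le1$, be a continuous family of $\Gamma$-fields on $\Omega$.
Let $V$ be an open set with compact closure such that the trajectories starting in
$\overline V$ stay in $\Omega$. Then the time-one map is a uniform limit on $V$ of
birational transformations from $\Gamma$ that are holomorphic and injective on
$V$. If the fields $X_t$ are real, these transformations can be chosen real.
\end{lem}

\begin{proof}
Call a $\Gamma$-field $X$ \emph{admissible} if for each compact set
$K\subset\Omega$ and all small $t>0$ there are birational maps $g_t\in\Gamma$,
holomorphic near $K$, such that $g_t=\id+tX+o(t)$ uniformly on $K$. Since $K$ is
arbitrary, the Cauchy estimates allow us to assume that this expansion can be
differentiated and that $g_t$ is injective near $K$.

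Admissible fields form a real Lie algebra. Indeed, sums and real multiples are
obtained by composition, inversion and rescaling of $t$. If $g_t$ and $g'_t$
correspond to $X$ and $X'$, then
\[
g_s\circ g'_s-g'_s\circ g_s=s^2(dX\cdot X'-dX'\cdot X)+o(s^2),
\]
so the commutators with $s=\sqrt t$ give the bracket. A diagonal choice of $g_t$
shows that this algebra is closed under uniform convergence on compact sets.

We claim that every $\Gamma$-field is admissible. Let $R$ be the ring of
polynomials in $x,w$, with $x^{-1}$ adjoined if $A$ is an annulus. By Laurent
expansion it is enough to treat the fields whose coefficients, or Hamiltonians,
lie in $R$.

(P) Denote the coordinates by $z_0,\dots,z_r$. If $a\in R$ does not depend on
$z_i$, then $a\p_i$ and $z_ia\p_i$ are admissible, as the maps
$z_i\mapsto z_i+ta$ and $z_i\mapsto(1+ta)z_i$ show. Given $j$, choose $i\ne j$.
Any monomial can be written as $ab$, where $a$ does not depend on $z_i$ and $b$
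does not depend on $z_j$. The claim follows from the identity of Kaliman and
Kutzschebauch~\cite{kk}:
\[
[a\p_i,\,z_ib\p_j]-[z_ia\p_i,\,b\p_j]=ab\,\p_j .
\]

(C) The contact field with the Hamiltonian $H=\theta(X_H)$ is
\[
X_H=-\sum H_{p_i}\p_{q_i}+\Big(H-\sum p_iH_{p_i}\Big)\p_y
+\sum(H_{q_i}+p_iH_y)\p_{p_i},
\]
and $[X_F,X_G]$ has the Hamiltonian $\{F,G\}=X_F(G)-F_yG$. Birational maps of the
variables $(q,y)$ prolong to birational contact maps. So, by case (P), every
Hamiltonian $a\in R$ independent of $p$ is admissible. Every polynomial $G(p)$ is
admissible, since its flow is polynomial. So is $q_1G(p)$, because
$\{q_1^2,G\}=2q_1G_{p_1}$. Finally,
\[
\{q_1a,G\}-\{a,q_1G\}=a\,G_{p_1},
\]
and these functions span $R$.

(S) The ring $R$ is spanned by the functions $a(x)\ell(w)^d$, where $\ell$ is
linear. Their Hamiltonian flows are birational shears. The claim is proved.

Now approximate $X_t$ by a family that is piecewise constant in $t$. On an
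interval of length $T$ with the field $X$, the iterates $(g_{T/N})^N$ converge
uniformly to the flow of $X$ as $N\to\infty$. This is the convergence of Euler's
method, see~\cite[Section~4.8]{for}. All intermediate images of $V$ stay in a
fixed compact subset of $\Omega$, so the composite maps are holomorphic and
injective on $V$. The whole argument can be carried out with real coefficients.
\end{proof}

\section{Twistor space of a Wilczynski-flat equation}\label{sec:tw}
\subsection{Construction of the twistor space}
The twistor construction can be reversed. This is known in low
orders~\cite{bry,gro}, and we include a proof for all orders.

\begin{lem}\label{lem:tw}
Let~\eqref{eq:ode} be Wilczynski-flat near $e$. Then there are a manifold $Z$, an
embedded rational curve $C\subset Z$ and a point $c\in C$ with the following
properties. If $m\ge2$, then $C$ has normal bundle $\O(n)^m$. If $m=1$, then $Z$
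is a contact threefold, $C$ is Legendrian and $(TZ/D)|_C=\O(n)$. Near $c$ the
manifold $Z$ is identified with $J^0$, respectively $J^1$, so that the solution
through $e$ is an arc of $C$ and the nearby solutions are arcs of deformations of
$C$.
\end{lem}

\begin{proof}
Let $y=y(x,s)$, $s\in S$, be the general solution, where $S$ is a small ball whose
center $s_0$ corresponds to $e$. In the coordinates $(x,s)$ on $\E$ we have
$dy-y'dx=d_sy$, and the values of $d_sy$ on $T_sS$ are the solutions of the
linearization. The transformation~\eqref{eq:lin} that trivializes it is the
reduction to the Laguerre--Forsyth form. It is found by solving ODEs, so it can be
chosen holomorphic in $s$. Thus
\[
\mu(x,s)\,(dy-y'dx)=\om(\lambda):=\om_0+\lambda\om_1+\dots+\lambda^n\om_n,
\qquad\lambda=\lambda(x,s),
\]
where the components of the $\C^m$-valued forms $\om_i$ make up a coframe on $S$.
The functions $(s,\lambda)$ identify $\E$ with an open subset of
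$F=S\times\CP^1$. The distribution $\D=\ker\om$ is defined on all of $F$, contains
$\p_\lambda$, and satisfies $TF/\D=\O(n)^m$. The $2m$ components of $\om$ and
$\dot\om=\p_\lambda\om$ are independent everywhere (near $\lambda=\infty$ we use
the coordinate $1/\lambda$), and $d\om=d\lambda\wedge\dot\om+d_S\om$.

Let $m=1$. Inserting $\p_\lambda$, we see that $\om\wedge d\om$ vanishes nowhere.
The identity $\om\wedge d\om\wedge d\om=0$ holds on $\E$, hence on $F$. So the
Cauchy characteristics of $\D$ form a foliation $\mathcal B$ of codimension three,
which is nowhere tangent to $\p_\lambda$. On $\E$ its leaves are the fibers of
$\E\to J^1$, and $\D$ descends to a contact structure on its local leaf spaces.

Let $m\ge2$ and put $H=\ker\om(\lambda)\subset TS$. A hyperplane in $\D$
transverse to $\p_\lambda$ is given by $d\lambda=\eta$ with $\eta\in H^*$. The
forms $d\om^a$ vanish on it if and only if
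\[
(\eta\wedge\dot\om^a+d_S\om^a)|_H=0,\qquad a=1,\dots,m.
\]
As $m\ge2$, the homogeneous part of this linear system for $\eta$ is injective at
every point of $F$. Over $\E$ the system has a solution, namely the vertical
bundle of $\E\to J^0$. By analytic continuation it has a unique solution
everywhere, and this solution is integrable. Denote the resulting foliation by
$\mathcal B$.

In both cases the curve $\{s_0\}\times\CP^1$ is nowhere tangent to $\mathcal B$.
So the local leaf spaces at its points glue to a manifold $Z$, in which it embeds
as a curve $C$. The neighboring curves $\{s\}\times\CP^1$ project to deformations
of $C$. Along $C$ the bundle $TF/\D$ equals $TZ/D$ for $m=1$ and the normal bundle
for $m\ge2$.
\end{proof}

In the contact case $D|_C/TC=T^*C\otimes(TZ/D)=\O(n-2)$. Hence $TZ|_C$ has a
filtration with the quotients
\begin{equation}\label{eq:filt}
\O(2),\ \O(n-2),\ \O(n),\qquad\text{respectively}\qquad\O(2),\ \O(n)^m
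\end{equation}
in the other case. In particular, $H^1(C,TZ|_C)=0$.

\subsection{The gluing map}
Let $(Z,C,c)$ be as in Lemma~\ref{lem:tw}, or let $Z$ be a surface and $C$ a
rational curve with normal bundle $\O(n)$. In the contact case we use the
pseudogroup (C) with $k=1$, $x=q_1$ and $w=(y,p)$. Otherwise we use (P) with
$w=y$. Put $\delta_t(x,w)=(x,tw)$.

Choose an affine coordinate $\zeta$ on $C$ vanishing at $c$. A disc in a complex
manifold has a holomorphic tubular neighborhood~\cite[Section~3.3]{for}. So there
are charts $\chi_0$ and $\chi_\infty$, defined near the discs $|\zeta|\le1$ and
$|\zeta|\ge1$, in which $C$ is given by $(\zeta,0)$ and $(1/\zeta,0)$.

In the contact case we can assume that $D=\ker(dy-p\,dx)$ in both charts. Indeed,
a contact form $\vartheta$ near the disc vanishes on $TC$. Hence
$\vartheta_t=t^{-1}\delta_t^*\vartheta$ extends to $t=0$, and the limit equals
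$dy-p\,dx$ for two independent linear functions $y,p$ of $w$, with coefficients
depending on $x$. All forms $\vartheta_t$ are contact near $C$ and coincide along
$C$. So Gray's vector field vanishes on $C$, and its flow gives the required
chart.

The gluing map $\varphi=\chi_\infty\chi_0^{-1}$ belongs to $\Gamma$ and is defined
near the circle $\Sigma=\{|x|=1,\ w=0\}$. Denote by $\Phi$ the germ at $c$ of the
transition from the original coordinates of $J^0$ or $J^1$ to the chart $\chi_0$.

\begin{lem}\label{lem:glue}
For a suitable choice of the charts, $\varphi$ is a uniform limit, on a fixed
neighborhood $V$ of $\Sigma$, of birational maps from $\Gamma$ that are
holomorphic and injective on $V$. The same holds for $\Phi$ on a fixed
neighborhood of $c$.
\end{lem}

\begin{proof}
The maps $\varphi_t=\delta_t^{-1}\varphi\,\delta_t$ belong to $\Gamma$ and extend
holomorphically to $t=0$. The limit $\varphi_0$ is the gluing map of the normal
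bundle. In case (P) we choose the charts so that
$\varphi_0(x,y)=(1/x,x^{-n}y)$. In case (C) the map $\varphi_0$ is contact and
linear in $(y,p)$, so it is the prolongation of a map
$(x,y)\mapsto(1/x,\alpha(x)y)$. Here $\alpha$ is a transition function of
$\O(n)$, and we get $\alpha=x^{-n}$ by multiplying $y$ by a function of $x$ in
each chart. In both cases $\varphi_0$ is birational.

The isotopy $\varphi_0^{-1}\varphi_t$ starts at the identity and fixes the points
with $w=0$. It is therefore generated by $\Gamma$-fields that are defined on a
fixed domain $\Omega\supset\Sigma$ and vanish for $w=0$. The trajectories starting
in a smaller neighborhood of $\Sigma$ stay in $\Omega$, and Lemma~\ref{lem:bir}
applies.

For $\Phi$, first move $c$ to the origin by an affine map from $\Gamma$. Then
repeat the argument with the homotheties in case (P) and with the dilations
$(tx,t^2y,tp)$ in case (C). The limit at $t=0$ is a weighted homogeneous
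automorphism, so it is polynomial together with its inverse.
\end{proof}

\section{Algebraic equations with vanishing Wilczynski invariants}\label{sec:alg}
\subsection{Variation of the gluing map}
Let $\psi$ range over a small neighborhood of $\varphi$ in the Banach space of
bounded holomorphic maps $V\to\C^{1+r}$. We look for holomorphic maps $u_0$ and
$u_\infty$ from the discs $|\zeta|<1$ and $|\zeta|>1$ to $\C^{1+r}$ such that
\begin{equation}\label{eq:rh}
u_\infty=\psi\circ u_0\qquad\text{for }|\zeta|=1 .
\end{equation}
We take the boundary values in the Banach algebra of absolutely convergent Fourier
series, close to those of $C$. Then $u_\infty-\psi\circ u_0$ depends
holomorphically on $(\psi,u_0,u_\infty)$.

By Birkhoff factorization, the linearization of~\eqref{eq:rh} at $C$ is a direct
sum of operators $(v_0,v_\infty)\mapsto v_\infty-\zeta^{-d}v_0$, where the $\O(d)$
are the summands of $TZ|_C$. Since $H^1(C,TZ|_C)=0$, it is surjective with the
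kernel $H^0(C,TZ|_C)$. The implicit function theorem now gives the following.
\emph{If we add finitely many conditions whose linearization is bijective on
$H^0(C,TZ|_C)$, then~\eqref{eq:rh} has a unique solution $u$ close to $C$. It
depends holomorphically on $\psi$ and on the values prescribed in these
conditions.}

By Morera's theorem, \eqref{eq:rh} continues $u_0$ and $u_\infty$ across the
circle. They remain uniformly close to $C$ on slightly larger discs. Thus $u$ is
an immersed rational curve in the manifold glued by $\psi$.

Let $j=(x,y_0,\dots,y_n)\in J^n$ be close to zero, and let $\xi(\zeta)$ be the
$x$-component of $u_0$. We impose the conditions:
\begin{enumerate}[a)]
\item $\xi(\zeta)=x+\zeta+O(\zeta^3)$;
\item the $y$-component of $u_0$, as a function of $\xi$, has the $n$-jet $j$ at
$\zeta=0$;
\item in the contact case, $u_0^*(dy-p\,dx)=O(\zeta^{n-1})\,d\zeta$.
\end{enumerate}
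By~\eqref{eq:filt}, their number equals $\dim H^0(C,TZ|_C)$. Suppose that a
section of $TZ|_C$ satisfies the linearized homogeneous conditions. Its image in
$\O(n)^m$ is zero by b). In the contact case its image in $\O(n-2)$ is then zero
by c). The remaining section of $\O(2)$ is zero by a). So we get a unique solution
$u(\psi,j)$. Denote by $f_\psi(j)$ the $(n+1)$-st derivative of its $y$-component
with respect to $\xi$ at $\zeta=0$. This function is holomorphic in $(\psi,j)$.

\begin{lem}\label{lem:flat}
Let $\psi\in\Gamma$. Then the curves $u(\psi,j)$ are the solutions of the equation
$y^{(n+1)}=f_\psi$, and this equation is Wilczynski-flat. For $\psi=\varphi$ it is
the equation $\E$ written in the chart $\chi_0$.
\end{lem}

\begin{proof}
In the contact case the pull-back of the contact form by $u$ is a section of a
line bundle of degree $n-2$. By c) it vanishes, so $u$ is Legendrian.

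For small $\zeta_1$ there is a M\"obius transformation close to the identity that
takes $0$ to $\zeta_1$ and restores the condition a). The reparametrized curve
again solves~\eqref{eq:rh}. By uniqueness it equals $u(\psi,j_1)$, where $j_1$ is
the jet of $u$ at $\zeta_1$. Hence $u$ satisfies $y^{(n+1)}=f_\psi$. Uniqueness
also gives the last assertion.

The normal bundle of $u$, or the bundle $u^*(TZ/D)$ in the contact case, is a
small deformation of $\O(n)^m$ and so is isomorphic to it. Varying $j$, we see
that every solution of the linearization is a global section of this bundle. Both
spaces have dimension $(n+1)m$, so they coincide. In the parameter $\zeta$ and the
standard frame of $\O(n)^m$ the linearization is therefore $h^{(n+1)}=0$.
\end{proof}

\subsection{Birational gluing maps}
Suppose now that $\psi$ is birational. Then the formula
$u_0=\psi^{-1}\circ u_\infty$ continues $u_0$ meromorphically to $\CP^1$. So
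\emph{every solution of~\eqref{eq:rh} is a rational curve}.

By resolution of singularities there is a smooth projective variety $Y$ with
birational morphisms $\pi_0,\pi_\infty\colon Y\to\CP^{1+r}$ such that
$\pi_\infty=\psi\circ\pi_0$.

\begin{lem}\label{lem:alg}
Let $u(s)$ be a holomorphic family of solutions of~\eqref{eq:rh} whose variations
span the normal bundle of each curve at every point. Then for almost all $s$ the
curve $u(s)$ lifts to an immersion $\tilde u\colon\CP^1\to Y$, along which $Y$ is
locally isomorphic to the two charts. The solutions of~\eqref{eq:rh} near $u(s)$
form a neighborhood of $\tilde u$ in the scheme $\Hom(\CP^1,Y)$. The Taylor
coefficients of $u_0$ at $0$ and of $u_\infty$ at $\infty$ are rational functions
on it.
\end{lem}

\begin{proof}
The morphism $\pi_0$ is an isomorphism over the complement of an algebraic set of
codimension at least two. The map $(s,\zeta)\mapsto u_0(s)(\zeta)$ is a
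submersion. So the preimage of this set has codimension at least two, and its
projection to the parameter space has measure zero. The same is true for
$\pi_\infty$. For the remaining $s$ the lifts $\pi_0^{-1}u_0$ and
$\pi_\infty^{-1}u_\infty$ are defined on the closed discs, and by~\eqref{eq:rh}
they agree on the circle. This gives $\tilde u$. Nearby solutions lift in the same
way. Conversely, every map close to $\tilde u$ is taken by $\pi_0$ and
$\pi_\infty$ to a solution of~\eqref{eq:rh}. The last assertion holds because
$\pi_0$ and $\pi_\infty$ are morphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take birational maps $\psi_\nu\to\varphi$ and $\Phi_\nu\to\Phi$ as in
Lemma~\ref{lem:glue}. By Lemma~\ref{lem:flat}, the equations
$y^{(n+1)}=f_{\psi_\nu}$ are Wilczynski-flat. On a fixed neighborhood of the zero
jet they converge uniformly to the equation $\E$ written in the chart $\chi_0$.
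Their solutions are rational curves.

The family $u(\psi_\nu,j)$ satisfies the hypothesis of Lemma~\ref{lem:alg}. In
case (P) this holds because $\O(n)^m$ is generated by global sections. In case (C)
the normal component of a Legendrian variation is the $1$-jet of a section of
$\O(n)$, and these jets are arbitrary at each point. This proves~(3). The
condition a) and the Legendrian condition define an algebraic subset of
$\Hom(\CP^1,Y)$. Near $\tilde u$ this subset is parametrized by $j$, and both $j$
and $f_{\psi_\nu}(j)$ are rational functions on it. So $f_{\psi_\nu}$ is algebraic
near one point, hence on its whole connected domain.

Let $\E_\nu$ be the pull-back of this equation by $\Phi_\nu$. The properties
(1)--(3) are preserved by birational maps from $\Gamma$. The prolongations of
$\Phi_\nu$ converge to that of $\Phi$, so $f_\nu\to f$ uniformly on a fixed
neighborhood of $e$. For an equation defined by a curve on a surface, we apply
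this argument to the surface, in case (P).

Finally, if $f$ and $e$ are real, the construction of Lemma~\ref{lem:tw} commutes
with complex conjugation. The tubular coordinates and the contact forms can be
made real by averaging, and Gray's flow is then real. So $\varphi$ and $\Phi$ are
real, and we can take real $\psi_\nu$ and $\Phi_\nu$. The functions $f_{\psi_\nu}$
are real by the uniqueness of $u(\psi_\nu,j)$.
\end{proof}

\subsection{The converse}
Let us show that, in the absence of symmetries, rational curves account for all
algebraic Wilczynski-flat equations. The first assertion below is in essence
Cartan's observation on equations of C-class~\cite{car,cdt}.

\begin{thm}\label{thm:conv}
Let~\eqref{eq:ode} be Wilczynski-flat with $f$ algebraic. Suppose that no open
piece of the equation has a non-zero infinitesimal contact symmetry. Then its
general solution is algebraic. Moreover, near a general point there is an
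algebraic local isomorphism of $J^1$ (for $m=1$) or $J^0$ (for $m\ge2$) with a
projective variety, which takes the solutions to arcs of rational curves.
\end{thm}

\begin{proof}
The equation has a canonical Cartan connection on a bundle $\G\to\E$. It is
obtained from $f$ by differentiation and linear algebra, so it is
algebraic~\cite{dkm,cdt}. By~\cite[Theorem~1.2]{cdt}, for a Wilczynski-flat
equation it descends to the solution space. Its structure group there is an
algebraic group $Q$, which we take connected, with Lie algebra $\q$. Thus the
curvature and its covariant derivatives up to a given order define an algebraic
$\q$-equivariant map $\kappa$ from $\G$ to a $Q$-module. The $\q$-orbits in $\G$
are the preimages of the solutions.

Since there are no symmetries, Cartan's theorem on coframes~\cite[Chapter~14]{olv}
shows that, for a sufficiently high order, $\kappa$ is generically an immersion.
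The Zariski closure of its image is $Q$-invariant, and the general orbits in it
have dimension $\dim\q$. By Rosenlicht's theorem it carries
$\dim\G-\dim\q=(n+1)m$ independent rational invariants. They pull back to
independent algebraic first integrals $s$ of $\E$. So the general solution
$y(x,s)$ is algebraic.

We use these coordinates $s$ in the proof of Lemma~\ref{lem:tw}. The map
$(s,\lambda)\mapsto(s,\ker\om(\lambda))$ embeds $F$ in the product of $S$ and a
Grassmannian. On $\E$ it is given by $\ker d_sy(x,s)$, so it is algebraic. Hence
the Zariski closure $\overline F$ of its image has the same dimension as $F$. The
distribution $\D$ is tautological on $\overline F$, and $\mathcal B$ was obtained
from it by differentiation and linear algebra. So $\mathcal B$ is a rational
distribution on $\overline F$.

The coordinates of $J^0$, or of $J^1$, are algebraic functions on $\overline F$
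that are constant along $\mathcal B$. Differentiating their minimal polynomials
along $\mathcal B$, we see that the coefficients of these polynomials are rational
first integrals of $\mathcal B$. The coordinates are algebraic over the field
generated by these coefficients. So the transcendence degree of this field equals
the codimension of $\mathcal B$. Any projective model of the field is the required
variety, and the solutions go to the images of the curves $\{s\}\times\CP^1$.
\end{proof}

Some assumption on symmetries is needed: the equation $y'''+y'=0$ is
Wilczynski-flat, but its general solution is transcendental.

\section{Algebraic approximation of metrics}\label{sec:met}
For $n=1$, with a suitable real structure, the solution spaces considered above
carry the classical twistor geometries. Call a tensor field on an open subset of a
real vector space \emph{algebraic} if its coefficients are real-analytic algebraic
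functions. In dimension four, by quaternion-K\"ahler we mean self-dual and
Einstein.

\begin{thm}\label{thm:met}
Let $g$ be a Riemannian metric of one of the following types:
\begin{enumerate}[(i)]
\item hyperk\"ahler;
\item half conformally flat, in dimension four;
\item quaternion-K\"ahler with non-zero scalar curvature.
\end{enumerate}
Then each point has a coordinate neighborhood on which $g$ is a $C^\infty$-limit
of algebraic metrics of the same type. In case \textup{(ii)} this holds for a
suitable metric in the conformal class of $g$.
\end{thm}

\begin{proof}
Let the dimension be $4k$. The twistor space $Z$ is a complex manifold of
dimension $2k+1$ with an antiholomorphic involution $\sigma$. The points of the
manifold are $\sigma$-invariant rational curves with normal bundle $\O(1)^{2k}$,
on which $\sigma$ acts as the antipodal map. In case (i), $Z$ fibers over $\CP^1$
and has an $\O(2)$-valued symplectic form on the fibers. In case (iii), it has a
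contact structure $D$ transverse to the curves. These structures are compatible
with $\sigma$. Conversely, such data define a structure of the corresponding type
on the space of invariant curves, possibly of indefinite signature.
See~\cite{hklr} for (i), \cite{pen,ahs} for (ii) and~\cite{hit,sal,leb} for (iii).

\emph{Step 1: the real structure.} Let $C$ be the curve of the given point. Choose
tubular coordinates $(x,w)$ near the disc $|\zeta|\le1$ that induce the standard
frame of $\O(1)^{2k}$. In case (i) let $x$ be the fibration. Moser's argument with
the parameter $x$ allows us to assume that the symplectic form is
$\sum dw_i\wedge dw_{k+i}$. In case (iii) we arrange that $D=\ker dx$ along $C$.

In these coordinates $\sigma$ is an involution $\tau$ of a neighborhood of
$\Sigma$. The involutions $\tau_t=\delta_t^{-1}\tau\delta_t$ extend to $t=0$ with
the limit
\[
\tau_0(x,w)=(-1/\bar x,\ \bar x^{-1}\mathsf j(w)),
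\]
where $\mathsf j$ is a constant antilinear map. The holomorphic fields
$X_t=\dot\tau_t\circ\tau_t^{-1}$ vanish on $C$ and satisfy
$(\tau_t)_*X_t=-X_t$. Let $h_t$ be the flow of $X_t/2$. Differentiation shows that
$h_t^{-1}\tau_th_t$ is constant, so that
\begin{equation}\label{eq:conj}
\tau=h_1\tau_0h_1^{-1}.
\end{equation}
The isotopy $h_t$ lies in the pseudogroup (S) in case (i) and in (P) in case (ii).

In case (iii) we have to make the chart and the isotopy contact. Along $C$ the
Levi form of $D$ is a constant symplectic form $\om$. Put
$\theta_0=dx+\frac12\om(w,dw)$. A polynomial change of variables fixing $C$ brings
it to the form used in (C). Its kernel $D_0$ is $\tau_0$-invariant. Call a
$1$-form \emph{adapted} if, along $C$, it equals $dx$ and its differential equals
$\om$ on $\ker dx$. The segment from $\theta_0$ to an adapted form consists of
contact forms near $C$. The corresponding Gray isotopy fixes $C$ pointwise and
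preserves the class of adapted forms.

The structure $D$ is defined by an adapted form. Let $\gamma_t$ be its Gray
isotopy over the disc, so that $\gamma_1^*D=D_0$. The fields $X_t$ now vanish on
$C$ to second order. So $h_1^*D$ is also defined by an adapted form, and it is
$\tau_0$-invariant. By averaging we can make this form transform under $\tau_0$ in
the same way as $\theta_0$. Its Gray isotopy $\gamma'_t$ then commutes with
$\tau_0$. Put $h'_t=\gamma_t^{-1}h_t\gamma'_t$. In the new chart given by
$\gamma_1^{-1}$ we have $D=D_0$, and $\sigma$ equals $h'_1\tau_0(h'_1)^{-1}$. The
forms $(h'_t)^*\theta_0$ are adapted. Composing each $h'_t$ with the time-one Gray
map of this form, we get an isotopy in (C). Its endpoints are unchanged, since
$h'_0$ and $h'_1$ already preserve $D_0$. Thus in all cases we
have~\eqref{eq:conj} with an isotopy in $\Gamma$ that fixes $C$ pointwise.

\emph{Step 2: the approximating spaces.} By Lemma~\ref{lem:bir}, $h_1$ is a limit
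of birational maps $h_\nu\in\Gamma$. Put $\tau_\nu=h_\nu\tau_0h_\nu^{-1}$. These
involutions converge to $\tau$ near $\Sigma$ and are compatible with the
symplectic or contact structure. Let $\iota$ be the complex conjugation of
coordinates. If we take $\iota\chi_0\sigma$ as the second chart of $Z$, the gluing
map is $\varphi=\iota\tau$. The maps $\psi_\nu=\iota\tau_\nu$ are birational and
converge to $\varphi$. The space glued by $\psi_\nu$ has all the structures listed
above, with the real structure exchanging the charts by $\iota$.

We apply Section~\ref{sec:alg}, where the sign of $x$ in the second chart plays no
role. This time we supplement~\eqref{eq:rh} by the conditions
\[
u_0(0)=(0,a),\qquad u_\infty(\infty)=(0,b),\qquad\xi'(0)=1 .
\]
Their linearization is bijective on $H^0(C,TZ|_C)$, since the normal bundle is
$\O(1)^{2k}$. The Taylor coefficients of $u_0$ are holomorphic in $(\psi,a,b)$. For
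$\psi=\psi_\nu$ they are algebraic in $(a,b)$, by Lemma~\ref{lem:alg}. The real
structure takes the curve $(a,b)$ to the curve $(\bar b,\bar a)$. So the invariant
curves are parametrized by $a\in\C^{2k}$, with $b=\bar a$. Their Taylor
coefficients are algebraic functions of $a,\bar a$, and on a fixed neighborhood of
zero they converge, with all derivatives, to those for $Z$.

\emph{Step 3: the metrics.} It remains to check that the metric is a rational
expression in these coefficients and their derivatives. Write the curves as graphs
$w=a+cx+O(x^2)$.

In case (i) the functions $a$ are holomorphic coordinates for the complex
structure at $x=0$. The corresponding K\"ahler form is a constant multiple of
\[
\sum(dc_i\wedge da_{k+i}+da_i\wedge dc_{k+i}),
\]
which is the coefficient of $x$ in the symplectic form.

In case (ii) the null vectors are the sections of the normal bundle that have a
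zero. The curves solve a Wilczynski-flat system $w''=f_\psi$. Its linearization
$h''=Ph'+P'h$ becomes scalar after the substitution $h=G\tilde h$ with $2G'=PG$.
Hence the null cone is given by the quadratic form
$\det(da,\ dc-\frac12P\,da)$, where $P=\p f_\psi/\p w'$ is taken at $x=0$. Dividing
this form by its value on $\p/\p\operatorname{Re}a_1$, we get a metric in the
conformal class.

In case (iii) the normal bundle of a curve is identified with $D$, and $TZ/D$ with
the tangent bundle of the curve. So the Levi form defines a $2$-form on the space
of curves with values in $H^0(\CP^1,T\CP^1)=\mathfrak{sl}(2,\C)$. It is computed
from the $2$-jets at $\zeta=0$ of the Levi form on pairs of variations. Up to a
constant factor, fixed by the scalar curvature, its components in a standard basis
are the fundamental forms $\om_1,\om_2,\om_3$ of the complexified quaternionic
structure~\cite{sal}. The metric is $\pm\om_1\om_2^{-1}\om_3$.

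In each case the metrics obtained from $\psi_\nu$ are algebraic and converge to
$g$ with all derivatives. In particular, they are positive definite for large
$\nu$.
\end{proof}

For example, the Ricci-flat K\"ahler metric of any K3 surface is, near each point,
a limit of algebraic Ricci-flat metrics.

\begin{thebibliography}{99}
\bibitem{al} E.~Anders\'en, L.~Lempert, \emph{On the group of holomorphic
automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.
\bibitem{ahs} M.~Atiyah, N.~Hitchin, I.~Singer, \emph{Self-duality in
four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A \textbf{362}
(1978), 425--461.
\bibitem{bry} R.~Bryant, \emph{Two exotic holonomies in dimension four, path
geometries, and twistor theory}, Proc. Sympos. Pure Math. \textbf{53} (1991),
33--88.
\bibitem{cdt} A.~\v Cap, B.~Doubrov, D.~The, \emph{On C-class equations},
arXiv:1709.01130.
\bibitem{car} \'E.~Cartan, \emph{Les espaces g\'en\'eralis\'es et l'int\'egration
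de certaines classes d'\'equations diff\'erentielles}, C. R. Acad. Sci. Paris
\textbf{206} (1938), 1689--1693.
\bibitem{dou} B.~Doubrov, \emph{Generalized Wilczynski invariants for non-linear
ordinary differential equations}, arXiv:math/0702251.
\bibitem{dkm} B.~Doubrov, B.~Komrakov, T.~Morimoto, \emph{Equivalence of holonomic
differential equations}, Lobachevskii J. Math. \textbf{3} (1999), 39--71.
\bibitem{fl} M.~Falla Luza, F.~Loray, \emph{Neighborhoods of rational curves
without functions}, Math. Ann. \textbf{382} (2022).
\bibitem{fk} E.~Ferapontov, B.~Kruglikov, \emph{Dispersionless integrable
hierarchies and $GL(2,\mathbb R)$ geometry}, Math. Proc. Cambridge Philos. Soc.
\textbf{170} (2021).
\bibitem{for} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings},
2nd ed., Springer, 2017.
\bibitem{fr} F.~Forstneri\v c, J.-P.~Rosay, \emph{Approximation of biholomorphic
mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349.
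\bibitem{gin} S.~Gindikin, \emph{On one construction of hyperk\"ahler metrics},
Funct. Anal. Appl. \textbf{20} (1986).
\bibitem{gro} D.~Grossman, \emph{Torsion-free path geometries and integrable
second order ODE systems}, Selecta Math. \textbf{6} (2000), 399--442.
\bibitem{hit2} N.~Hitchin, \emph{Polygons and gravitons}, Math. Proc. Cambridge
Philos. Soc. \textbf{85} (1979), 465--476.
\bibitem{hit} N.~Hitchin, \emph{Complex manifolds and Einstein's equations},
Lecture Notes in Math. \textbf{970}, Springer, 1982, 73--99.
\bibitem{hklr} N.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108}
(1987), 535--589.
\bibitem{imn} J.~Ivancovich, L.~Mason, E.~Newman, \emph{On the density of the Ward
ans\"atze in the space of anti-self-dual Yang--Mills solutions}, Comm. Math. Phys.
\textbf{130} (1990).
\bibitem{kk} S.~Kaliman, F.~Kutzschebauch, \emph{Criteria for the density property
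of complex manifolds}, Invent. Math. \textbf{172} (2008), 71--87.
\bibitem{km} J.~Koll\'ar, F.~Mangolte, \emph{Cremona transformations and
diffeomorphisms of surfaces}, Adv. Math. \textbf{222} (2009), 44--61.
\bibitem{leb} C.~LeBrun, \emph{Quaternionic-K\"ahler manifolds and conformal
geometry}, Math. Ann. \textbf{284} (1989), 353--376.
\bibitem{mer} S.~Merkulov, \emph{Existence and geometry of Legendre moduli
spaces}, Math. Z. \textbf{226} (1997), 211--265.
\bibitem{olv} P.~Olver, \emph{Equivalence, invariants, and symmetry}, Cambridge
University Press, 1995.
\bibitem{pen} R.~Penrose, \emph{Nonlinear gravitons and curved twistor theory},
Gen. Relativity Gravitation \textbf{7} (1976), 31--52.
\bibitem{sal} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math.
\textbf{67} (1982), 143--171.
\bibitem{se} Y.~Se-ashi, \emph{On differential invariants of integrable finite
type linear differential equations}, Hokkaido Math. J. \textbf{17} (1988),
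151--195.
\bibitem{wil} E.~Wilczynski, \emph{Projective differential geometry of curves and
ruled surfaces}, Teubner, 1906.
\end{thebibliography}

\end{document}
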